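# Anticrossings and the missing mean field limit of a Floquet condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the periodically driven bosonic Josephson junction has suggested that avoided quasienergy crossings deprive a Floquet condensate of its mean field limit. We prove precise versions of this statement. For almost all tunneling and interaction strengths, no two quasienergies of equal generalized parity cross, at any particle number $N$ and any driving amplitude. As a consequence, a condensate which responds to the drive and is followed continuously loses a finite part of its coherence within an amplitude change of order $1/N$. Moreover, for a dense $G_\delta$ set of fixed parameters with weak resonant driving, the coherence of the resonance-induced ground state has a whole interval of limit points as $N\to\infty$. For weak interaction this interval extends from full coherence to almost complete fragmentation.

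## I. Floquet condensates at large particle number

A periodically driven Bose gas has no ground state in the usual sense, but it can still be condensed: almost all particles may occupy one orbital which oscillates with the drive. Gertjerenken and Holthaus [1] found such Floquet condensates numerically in a driven bosonic Josephson junction, where they are carried by the ground state of a nonlinear resonance, the "floton" [2]. They also observed dips of the coherence which proliferate with increasing $N$. They traced these dips to avoided crossings, and inferred that there is no mean field limit. Later computations showed that the condensates can be prepared almost adiabatically [3], and that they can be highly coherent even for $N=10^4$ [4]. At that size, the avoided crossings are argued to exist but may be too narrow to detect [4].

This reasoning rests on the von Neumann–Wigner rule [5]. That rule counts dimensions in the space of all Hamiltonians, and makes no assertion about a given model with three parameters. Indeed, driven systems can have hidden symmetries which produce exact crossings [6]. Hone, Ketzmerick, and Kohn [7] argued that Floquet states fail to converge with growing basis size on a dense set of amplitudes, but stressed that the required supply of anticrossings is an unproved assumption. In semiclassical analysis it is known that stable orbits carry approximate eigenstates [8], that these need not be close to exact ones [9], and that level velocities can serve to compare the two [10]. These results do not show that tunneling gaps are open. Here we prove that they are, and derive the consequences for the order parameter.

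Measuring time in units of $1/\omega$ and dropping a constant, the junction of Ref. [1] is a spin $N/2$ with Hamiltonian

$$H(t)=-\nu J_x+kJ_z^2+f\cos t\,J_z ,\qquad k=g/N. \tag{1}$$

In the notation of that work, $\nu=\Omega/\omega$, $g=2N\kappa/\omega$, and $f=2\mu_1/\omega$. The mean field limit is $N\to\infty$ at fixed $\lambda=(\nu,g,f)$.

The exchange of the wells acts on the eigenstates of $J_z$ as $P|m\rangle=|{-m}\rangle$, and $H(t+\pi)=PH(t)P$. The one-cycle propagator therefore is the square of

$$W=P\,U(\pi,0).$$

By Floquet states we mean the eigenvectors of $W$, with eigenvalues $e^{-i\pi\varepsilon}$. A multiple eigenvalue of $W$ is a crossing of quasienergies with equal generalized parity. In terms of the Bloch vector $\mathbf s=2\langle\mathbf J\rangle/N$ and the one-particle density matrix $\varrho$, Leggett's degree of coherence [11] reads

$$\eta=2N^{-2}\,\mathrm{tr}\varrho^2-1=|\mathbf s|^2 .$$

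The mean field dynamics take place on the unit sphere:

$$\dot{\mathbf x}=(-\nu,\,0,\,gx_3+f\cos t)\times\mathbf x,\qquad h_\lambda=-\frac\nu2x_1+\frac g4x_3^2+\frac f2x_3\cos t , \tag{2}$$

where $h_\lambda$ is the energy per particle. The counterpart of $W$ is the area-preserving map $\Phi:\mathbf x(0)\mapsto P\mathbf x(\pi)$, with $P\mathbf x=(x_1,-x_2,-x_3)$. Its fixed points are periodic orbits. We call

$$\chi=\frac1\pi\int_0^\pi s_3(t)\cos t\,dt$$

the *response* of a Floquet state, and define that of an orbit likewise.

## II. Absence of exact crossings

**Theorem 1.** *For every $N$, the points $(\nu,k,f)\in\mathbb R^3$ at which $W$ has a multiple eigenvalue form a real-analytic set of dimension at most one.*

Such a set is a countable union of arcs and points. Project it onto the $(\nu,g)$ plane, and take the union over $N$. The result is meager and has measure zero. We call all other pairs $(\nu,g)$ *admissible*. For them, $W$ has simple spectrum for all $N$ and all real $f$.

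For the proof we let the parameters be complex. A matrix is *derogatory* if some eigenvalue has two independent eigenvectors. For a matrix $M$ of size $N+1$ this means that $1,M,\dots,M^N$ are linearly dependent, which is a closed algebraic condition. We will show that a surface of derogatory points would extend to very strong driving. There the junction turns into a kicked top [12], which has no such surface.

### A. The kicked top

Let $D(R)$ be the spin-$N/2$ representation of $R\in SL(2,\mathbb C)$, and let $Q_k=e^{-i\pi kJ_z^2}$. Up to an irrelevant scalar, the entries $q^{m^2}$ of $Q_k$ are integer powers of $q=e^{-i\pi k}$.

**Lemma 1.** *The matrices $R$ for which $D(R)Q_k$ is derogatory for some $k\in\mathbb C$ lie in a proper algebraic subset of $SL(2,\mathbb C)$.*

*Proof.* These $R$ form the projection of an algebraic subset of $SL(2,\mathbb C)\times\mathbb C^*$, which is constructible by Chevalley's theorem. A Zariski-dense constructible set is dense in the ordinary sense, so it suffices to find an open set which the projection misses.

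Take $R_0$ with $D(R_0)=e^{J_+}\rho^{2J_z}$ and $\rho$ large. Then $D(R_0)Q_k$ is triangular, with diagonal entries $z_m=\rho^{2m}q^{m^2}$. If $z_m=z_{m'}$ with $m'<m$, then $|q|^{m+m'}=\rho^{-2}$. Hence $m+m'$ is nonzero and determined by $q$, so no value occurs three times. Moreover, $|q|$ tends to $0$ or $\infty$ as $\rho\to\infty$.

Solving the eigenvalue equation row by row, one finds two independent eigenvectors only if

$$\sum_{m'=p_0<\dots<p_l=m}\ \prod_{i=1}^{l}(e^{J_+})_{p_ip_{i-1}}\prod_{i=1}^{l-1}\frac{z_{p_i}}{z_m-z_{p_i}}=0 . \tag{3}$$

For $m'<p<m$ we have $|z_p/z_m|=|q|^{(p-m)(p-m')}$, with a negative exponent. As $|q|\to\infty$ the fractions vanish, and the sum tends to $(e^{J_+})_{mm'}$. As $q\to0$ they tend to $-1$, and the sum tends to $-(e^{-J_+})_{mm'}$. Both limits are nonzero. We can thus fix $\rho>2$ such that $D(R_0)Q_k$ is nonderogatory for all $q$.

For $q$ in a compact annulus this persists for $R$ near $R_0$. Outside a sufficiently large annulus, any two of the $|z_m|$ differ by at least a factor of two. The principal minors of $D(R_0)$ are nonzero, so that expansion in principal minors gives

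$$\Big|\det\big(\zeta-D(R)Q_k\big)-\prod_m(\zeta-z_m)\Big|\le o(1)\prod_m(|\zeta|+|z_m|)$$

as $R\to R_0$, uniformly in $q$. Rouché's theorem on the circles $|\zeta-z_m|=|z_m|/4$ then shows that the spectrum is simple. ∎

### B. Large interaction

The next lemma prevents degeneracies from escaping to $k=\infty$.

**Lemma 2.** *There is a discrete set $B\subset\mathbb C^2$, containing no point with $\nu=0$, with the following property. For each $(\nu_0,f_0)\notin B$ there are a ball around it and a sequence of rectangles exhausting the $k$ plane, such that $W$ is nonderogatory when $(\nu,f)$ lies in the ball and $k$ on the boundary of a rectangle.*

*Proof.* Eigenvectors of $W$ correspond bijectively to solutions of $(H-i\partial_t)u=\varepsilon u$ with $u(t+\pi)=Pu(t)$. The bounded similarity $e^{-if\sin t\,J_z}$ turns this operator into

$$K=-i\partial_t+kJ_z^2+V,\qquad V=-\frac\nu2\big(e^{if\sin t}J_++e^{-if\sin t}J_-\big).$$

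Write $V=V_0+V_1$, where $V_0$ connects $m=\pm\frac12$ and is absent for even $N$. Put $S_{mm'}=-(V_1)_{mm'}/[k(m^2-m'^2)]$ for $|m|\ne|m'|$, and zero otherwise. Then $[kJ_z^2,S]=-V_1$, so that

$$(1+S)^{-1}K(1+S)=K_1+O(1/|k|),\qquad K_1=-i\partial_t+kJ_z^2+V_0, \tag{4}$$

in operator norm. The operator $K_1$ is an orthogonal sum of blocks labeled by $|m|$. For $|m|\neq\frac12$ the block is normal, with simple eigenvalues in $km^2+\mathbb Z$.

The block $|m|=\frac12$ is $k/4$ plus the quasienergy operator of a two-level system with tunneling strength $\nu'=(N+1)\nu/2$. That operator has at most two eigenvalues modulo 2. After undoing the similarity it is tridiagonal in the Fourier index $n$, with diagonal $n-(-1)^n\nu'/2$ and off-diagonal $f/4$.

For $f\ne0$ the eigenspaces of this block are one-dimensional, because the discrete Wronskian of two square-summable solutions is constant and tends to zero. This is Ince's argument for the Mathieu equation [13]. For $f=0$ they are one-dimensional unless $\nu'$ is an odd integer. These exceptional points make up $B$.

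Now fix $(\nu_0,f_0)\notin B$. All $m^2-m'^2$ are integers. Hence, for a generic real $k_*$ and large integers $\ell$, the spectra of different blocks keep a fixed positive distance on the lines $\mathrm{Re}\,k=k_*\pm\ell$ and $\mathrm{Im}\,k=\pm\ell$. Any given $\varepsilon$ is therefore close to the spectrum of at most one block.

Each block has compact resolvent, is unitarily equivalent to its shift by 2, and has bounded imaginary part apart from the constant $km^2$. By compactness there is a $c>0$, independent of $\varepsilon$ and $\ell$, such that $\|(K_1-\varepsilon)u\|\ge c\|u\|$ on a subspace of codimension one. A perturbation of norm less than $c$ cannot create a two-dimensional kernel. This covers both the remainder in Eq. (4) and small changes of $(\nu,f)$. ∎

### C. Strong driving

*Proof of Theorem 1.* The derogatory points form an analytic subset of $\mathbb C^3$. For $\nu=0$ one has $W=PQ_k$, whose eigenvalues are $\pm e^{-i\pi km^2}$ for $m>0$, and also $1$ if $N$ is even. They are simple outside a discrete set of $k$, so the subset is proper.

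Suppose that it has a component of dimension two. Like every analytic hypersurface of $\mathbb C^3$, this component is the zero set of an entire function $F(\nu,k,f)$. By Lemma 2 and the argument principle, the property that $F(\nu,\cdot,f)$ has a zero is locally constant on the connected set $\mathbb C^2\setminus B$. It holds somewhere, and hence everywhere. Thus $F(0,k_0,0)=0$ for some $k_0$.

Choose a circle $\mathcal C$ around $k_0$ on which $PQ_k$ has simple spectrum. The argument principle then shows that $F(0,\cdot,f)$ has a zero inside $\mathcal C$ for every $f$.

Next let $f\to+\infty$ with $\nu=\alpha\sqrt f$ and $0\le\alpha\le\alpha_0$. This is the regime of the adiabatic-impulse picture [14]. Let $U_0(t)$ be the propagator from $0$ to $t$ for $k=0$, and let $\mathbf n(t)$ be the direction of $(-\nu,0,f\cos t)$. Then

$$\frac d{dt}\,U_0^\dagger(\mathbf n\cdot\mathbf J)U_0=U_0^\dagger(\dot{\mathbf n}\cdot\mathbf J)U_0 . \tag{5}$$

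For $|t|<\pi/2$ the angle swept by $\mathbf n$ tends to zero, so that $U_0^\dagger J_zU_0\to J_z$.

We now treat $kJ_z^2+\xi\cos t\,J_z$ in the interaction picture on $[-\pi/2,\pi/2]$. Since $W$ is similar to $PU(\pi/2,-\pi/2)$, we obtain the similarity

$$W(\nu,k,f+\xi)\ \sim\ W(\nu,0,f)\big[e^{-2i\xi J_z}Q_k+o(1)\big], \tag{6}$$

uniformly for $0\le\xi\le2\pi$, bounded $k$, and $\alpha\le\alpha_0$.

Up to a phase, $W(\nu,0,f)=D(R)$ with $R\in SU(2)$. Here $|R_{11}|^2$ is the probability that a single particle changes wells during $0\le t\le\pi$. Put $\tau=\sqrt f\,(t-\pi/2)$. By Eq. (5), the times with $|\tau|>L$ change this probability by $O(1/L)$. For $|\tau|\le L$ the generator of the evolution in $\tau$ converges to $-\alpha J_x-\tau J_z$. The Landau–Zener formula [15] therefore gives, uniformly in $\alpha$,

$$|R_{11}|^2\to1-e^{-\pi\alpha^2/2}. \tag{7}$$

If $R_{11}=0$, then $D(R)e^{-2i\xi J_z}Q_k$ is similar to a multiple of $PQ_k$. For small $\alpha_0$ and large $f$, the matrix (6) thus has simple spectrum for all $k\in\mathcal C$ and all $\alpha\le\alpha_0$. Consequently $F(\alpha\sqrt f,\cdot,f+\xi)$ retains a zero inside $\mathcal C$.

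Passing to a subsequence, we find a limit $R_\alpha$ such that, for each $\xi$, the matrix $D(R_\alpha e^{-i\xi\sigma_z})Q_k$ is derogatory for some $k$. Conjugation by diagonal matrices preserves this property. By Eq. (7), it is therefore shared by all $R\in SU(2)$ with $0<|R_{11}|^2<1-e^{-\pi\alpha_0^2/2}$. An open subset of $SU(2)$ is Zariski dense in $SL(2,\mathbb C)$, which contradicts Lemma 1.

Hence the derogatory set has complex dimension at most one, and its real points have real dimension at most one. For real parameters $W$ is unitary, and is derogatory exactly when it has a multiple eigenvalue. ∎

## III. Confinement of the quasienergies

For admissible $(\nu,g)$ the Floquet states form $N+1$ analytic branches over the entire $f$ axis. Their quasienergies keep their order,

$$\varepsilon_0<\varepsilon_1<\dots<\varepsilon_N<\varepsilon_0+2 .$$

Since $\det W$ does not depend on $f$, neither does their mean $\bar\varepsilon$. The ordering gives

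$$-\frac{2(N-n)}{N+1}\le\varepsilon_n-\bar\varepsilon\le\frac{2n}{N+1}.$$

Each quasienergy thus varies by less than 2 over the whole axis. On the other hand, the Hellmann–Feynman theorem yields $d\varepsilon_n/df=N\chi_n/2$. For every branch and every interval we obtain

$$\Big|\int_{f_1}^{f_2}\chi_n(f)\,df\Big|<\frac4N . \tag{8}$$

A condensate which oscillates with the drive has a response of order one, so it cannot remain on one branch for long.

**Theorem 2.** *Let $(\nu,g)$ be admissible. Let $\mathbf a(f)$ be a continuous family of fixed points of $\Phi$ over a compact interval $I$, with $d\Phi-1$ invertible and with response $|\chi|\ge\chi_0>0$. There are $r,c>0$ such that the following holds for all large $N$. If a branch obeys $|\mathbf s(0)-\mathbf a|<r$ at $f_0$, then it has $\eta(0)\le1-c$ somewhere in $[f_0,\,f_0+8/(N\chi_0)]$, provided this interval lies in $I$.*

*Proof.* The sum of the variances of the components of $2\mathbf J/N$ is $\Delta=1+2/N-\eta$. The exact equation for $\mathbf s$ is Eq. (2) plus $g$ times a vector of covariances. By the Cauchy–Schwarz inequality, this vector has length at most $\Delta/2$. It follows that $|\dot\Delta|\le|g|\Delta$. By Gronwall's inequality, $\mathbf s(t)$ stays within $C\Delta(0)$ of the mean field trajectory starting at $\hat{\mathbf s}=\mathbf s(0)/|\mathbf s(0)|$, for $0\le t\le\pi$.

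As long as $|\mathbf s(0)-\mathbf a|\le r$, we have $\Delta(0)\le2r+2/N$. For small $r$ and large $N$, the response of the branch then has a fixed sign and modulus at least $\chi_0/2$. By Eq. (8) this cannot last throughout the stated interval. So $|\mathbf s(0)-\mathbf a|=r$ at some point of it.

At that point, $\mathbf s(\pi)=P\mathbf s(0)$ implies $|\Phi\hat{\mathbf s}-\hat{\mathbf s}|\le C\Delta(0)$. Since $d\Phi-1$ is invertible and $r$ is small,

$$r\le|\mathbf s(0)-\hat{\mathbf s}|+|\hat{\mathbf s}-\mathbf a|\le\Delta(0)+C'|\Phi\hat{\mathbf s}-\hat{\mathbf s}|\le C''\Delta(0).$$

Hence $\eta(0)\le1+2/N-r/C''$. ∎

This theorem requires neither weak driving nor weak interaction. The guaranteed loss of coherence does not shrink with $N$, whereas the distance within which it occurs does.

## IV. Non-convergence of the order parameter

Theorem 2 concerns a varying amplitude. We now keep the parameters fixed, and ask which Floquet states carry the condensate. For $v\in\mathbb R^3$ define

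$$I_v(\mathbf x)=\int_0^\pi h_v(\mathbf x(t),t)\,dt ,$$

where $\mathbf x(t)$ is the trajectory from $\mathbf x$ with parameters $\lambda$. Note that $h_v$ is the derivative of $h_\lambda$ in the direction $v$. For $v=(0,0,1)$ and a fixed point, $I_v=\pi\chi/2$.

### A. Bogoliubov states

Let $\mathbf a(\lambda)$ be an elliptic fixed point, with multipliers $e^{\pm i\vartheta}\neq\pm1$. We need the following version of the standard quasimode construction [8].

**Lemma 3.** *On a small closed ball of parameters there are Bogoliubov states $|p\rangle_a$, $p=0,1,\dots$, and an analytic phase $\theta_a$ such that, for each fixed $p$ and a suitable sign of $\vartheta$,*

$$\big(W-e^{-i(\theta_a+p\vartheta)}\big)|p\rangle_a=O(N^{-1/2}),\qquad\partial_v\theta_a=NI_v(\mathbf a)+O(1). \tag{9}$$

*If $e^{ip\vartheta}\ne1$ on the ball for $1\le p\le60$, one can choose $\theta_a$ and a unit vector $\psi_a=|0\rangle_a+O(N^{-1/2})$ such that*

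$$(W-e^{-i\theta_a})\psi_a=O(N^{-10}). \tag{10}$$

*Proof.* Write

$$H=\big[-\nu J_x+(ga_3+f\cos t)J_z\big]-\frac{Ng}4a_3^2+\frac gN\Big(J_z-\frac N2a_3\Big)^2 .$$

Pass to the frame rotated by the first bracket, with the orbit at the pole, and introduce a Holstein–Primakoff boson $\hat c$ with number operator $\hat n$. Then $(J_z-Na_3/2)/\sqrt N$ is a linear combination of $\sqrt{1-\hat n/N}\,\hat c$, its adjoint, and $\hat n/\sqrt N$.

Polynomials in $\hat c,\hat c^\dagger$ and propagators of quadratic Hamiltonians preserve the Schwartz space. On Schwartz vectors truncated to $\hat n\le N$, Taylor's and Duhamel's formulas therefore give, to any finite order,

$$W\simeq e^{-iN\mathcal S}\,W_0\Big(1+\sum_{r\ge1}N^{-r/2}W_r\Big).$$

Here $W_0$ quantizes the linear map $d\Phi$, and $W_r$ is a polynomial of degree at most $3r$.

The action is $\mathcal S=\int_0^\pi(h_\lambda-i\phi^\dagger\dot\phi)\,dt$, where $\phi$ is a normalized spinor of the orbit with $\phi(\pi)=\sigma_x\phi(0)$. It is stationary under variations of $\phi$, so that $\partial_v\mathcal S=I_v(\mathbf a)$.

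Since $d\Phi$ is elliptic, $W_0$ has an orthonormal eigenbasis of squeezed number states $|p\rangle_a$, with phases spaced by $\vartheta$. This proves Eq. (9). Order $r$ of Rayleigh–Schrödinger perturbation theory for $|0\rangle_a$ involves only the states $p\le3r$ and the denominators $1-e^{-ip\vartheta}$. Stopping at $r=19$ gives Eq. (10). The approximate eigenvalue has modulus $1+O(N^{-10})$ by unitarity, and may be replaced by its phase factor. ∎

A first consequence holds at arbitrary driving strength. Let $(\nu,g)$ be admissible and let the orbit have nonzero response. *For large $N$, every amplitude interval of length $C/N$ contains a point at which no Floquet state carries more than half the weight of $|0\rangle_a$.* Otherwise the state which does so would form a single branch, with $\pi\varepsilon-\theta_a$ constant up to $o(1)$. But $\theta_a$ changes at the rate $N\pi\chi/2+O(1)$, whereas $\varepsilon$ is confined.

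### B. Macroscopic hybridization

To obtain a finite loss of coherence for this particular state, we have to identify its partner. We say that two distinct elliptic fixed points $\mathbf a,\mathbf b$ form an *extremal pair* if their responses differ, their rotation angles are nonconstant functions of $\lambda$, and there are a vector $v$, a smooth function $G$, and a constant $c>0$ such that

$$\Lambda:=I_v-I_v(\mathbf a)+G\circ\Phi-G\ \ge\ c\,d^2,\qquad\Lambda(\mathbf b)=0 . \tag{11}$$

Here $d$ is the distance from $\{\mathbf a,\mathbf b\}$. The addition of a coboundary $G\circ\Phi-G$ is borrowed from the theory of minimizing measures [16]. The condition involves only the mean field equation, and will be verified in Sec. V.

Let $u_N$ be the Floquet state which has the largest overlap with $|0\rangle_a$, with ties resolved arbitrarily. This is the exact state which represents the condensate on the orbit $\mathbf a$.

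**Theorem 3.** *Let $\mathbf a,\mathbf b$ be an extremal pair at $\lambda_0$. For all $\lambda$ in a dense $G_\delta$ subset of a neighborhood of $\lambda_0$, and for every $w\in[\frac12,1]$, there is a sequence $N\to\infty$ along which the Bloch vector of $u_N$ tends to $w\,\mathbf a(t)+(1-w)\,\mathbf b(t)$. In particular, every number in*

$$\Big[\,1-\tfrac14|\mathbf a(t)-\mathbf b(t)|^2,\ 1\,\Big] \tag{12}$$

*is a limit point of its degree of coherence $\eta_N(t)$.*

*Proof.* We first note that Eq. (11) persists near $\lambda_0$ with uniform constants. Because the responses differ, a small change of the last component of $v$ maintains $\Lambda(\mathbf b)=0$. Because $d\Phi-1$ is invertible at both points, a small change of $G$ maintains $d\Lambda=0$ there. The change of $\Lambda$ is small in $C^2$, so the inequality survives.

Now take any open subset of this neighborhood. The rotation angles are analytic and nonconstant, so the subset contains a ball on which Eq. (10) holds for both orbits.

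*Level velocities.* We use the method of Refs. [10] to isolate the pair from all other levels. Let $T(F)$ be the Berezin–Toeplitz operator of a function $F$ on the sphere. Thus $\langle u|T(F)|u\rangle=\int F\,dm_u$, with $m_u$ the Husimi measure of $u$. The Hamiltonian is $NT(h_\lambda)$ plus the Toeplitz operator of a quadratic polynomial with bounded coefficients. The correspondence between commutators and Poisson brackets [17] gives Egorov's theorem,

$$\big\|U(t,0)^\dagger T(F)U(t,0)-T\big(F(\mathbf x(t))\big)\big\|=O(1/N),$$

uniformly for $0\le t\le\pi$ and for $F$ in bounded subsets of $C^\infty$.

For an eigenbranch $Wu=e^{-i\theta}u$ this implies $\partial_v\theta=N\int I_v\,dm_u+O(1)$ and $\int(G\circ\Phi-G)\,dm_u=O(1/N)$. Hence

$$\partial_v(\theta-\theta_a)\ge cN\!\int d^2\,dm_u-C. \tag{13}$$

By Eq. (9), $|\partial_f(\theta_a-\theta_b)|$ is of order $N$, whereas $\partial_v(\theta_a-\theta_b)=O(1)$. For large $N$ the ball therefore contains an analytic curve, of length bounded below, on which $\theta_a-\theta_b\in2\pi\mathbb Z$ and whose tangent is $v+O(1/N)$. Eigenbranches along this curve can be chosen analytic by Rellich's theorem. After enlarging $C$, Eq. (13) holds for the derivative along the curve, which we denote by a prime. The same $C$ serves for every smaller ball.

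Set $L=3C+4$, and let $B_a,B_b$ be the discs of radius $(L/cN)^{1/2}$ around the two fixed points. The right-hand side of Eq. (13) is at least

$$L\,[1-m_u(B_a)-m_u(B_b)]-C .$$

The operator $T(1_{B_a})$ is diagonal in the Holstein–Primakoff number basis. Its eigenvalues are binomial tail probabilities, which converge uniformly to Poisson tails. It thus converges in norm to a compact operator between 0 and 1, and is arbitrarily small on the complement of $|0\rangle_a,\dots,|p_0\rangle_a$ when $p_0$ is large. The same holds for $\mathbf b$.

Fix such a $p_0$, and shrink the ball so that $e^{ip\vartheta}\neq1$ for both orbits and $1\le p\le p_0$. Choose the curve in this smaller ball. Call a level *close* if $\theta-\theta_a$ lies within $N^{-3}$ of $2\pi\mathbb Z$. By Eq. (9), a close level has vanishing overlap with $|p\rangle_a$ and $|p\rangle_b$ for $1\le p\le p_0$. For large $N$ it consequently obeys

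$$(\theta-\theta_a)'\ge L\big(1-|\langle\psi_a|u\rangle|^2-|\langle\psi_b|u\rangle|^2\big)-C-1 . \tag{14}$$

*Isolation.* Suppose there were $n\ge3$ close levels at every point of the curve. Their squared overlaps in Eq. (14) add up to at most 2. The sum of their relative velocities would then be at least

$$L(n-2)-n(C+1)\ge n/3\ge1 .$$

However, each relative phase makes only $O(N)$ turns along the curve. The integral of its velocity over the set where it is close is therefore $O(N\cdot N^{-3})$. Summing over the $N+1$ branches gives $O(1/N)$, a contradiction. Hence at some point $\lambda_*$ of the curve there are at most two close levels.

*The anticrossing.* Choose an admissible pair $(\nu,g)$ within $N^{-6}$ of that of $\lambda_*$, and let $f$ range over $|f-f_*|\le N^{-5}$. All eigenphases move by $O(N^{-4})$, so the levels which were not close stay at a distance greater than $N^{-3}/2$ from $\theta_a$ and $\theta_b$. The vectors $\psi_a$ and $\psi_b$ are asymptotically orthogonal. By Eq. (10) there are then exactly two remaining levels, and their eigenvectors span $\psi_a$ and $\psi_b$ up to $O(N^{-7})$.

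At the two ends of the segment, $\theta_a-\theta_b$ modulo $2\pi$ has opposite signs and magnitude of order $N^{-4}$. The lower of the two levels therefore has eigenvector $\psi_a+o(1)$ at one end and $\psi_b+o(1)$ at the other. By Theorem 1 the two levels never meet. The lower eigenvector is thus continuous, and for every $w$ it passes through

$$\sqrt w\,\psi_a+e^{i\varphi}\sqrt{1-w}\,\psi_b+o(1) \tag{15}$$

with some phase $\varphi$. The two components concentrate at different points of the sphere. Hence the Bloch vector of this state is $w\mathbf a(t)+(1-w)\mathbf b(t)+o(1)$. For $w>\frac12$ the state is $u_N$. Such hybrids therefore occur in every open subset of the neighborhood, for all sufficiently large $N$.

*Fixed parameters.* For rational $w\in(\frac12,1)$ and $n\in\mathbb N$, consider those $\lambda$ for which some $N\ge n$ has the following property: $W$ has simple spectrum, and every choice of $u_N$ has a Bloch vector at distance less than $1/n$ from $w\mathbf a(t)+(1-w)\mathbf b(t)$ for all $t$. This set is open, and we have just shown that it is dense. By Baire's theorem, the intersection of these countably many sets is a dense $G_\delta$. A diagonal sequence gives all $w\in[\frac12,1]$. Finally,

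$$|w\mathbf a+(1-w)\mathbf b|^2=1-w(1-w)|\mathbf a-\mathbf b|^2 ,$$

which yields the interval (12). ∎

## V. Partners of the resonant ground state

### A. The floton

We show that the floton orbit and the orbit connected to the ordinary ground state form an extremal pair.

Let $\nu,g>0$, and first take $f=0$. The energy is lowest at $\mathbf b=(1,0,0)$; let $E$ be the energy per particle above this minimum. For $E<\nu$ the orbits are librations around $\mathbf b$, with angle variable $\varphi$, frequency $\gamma(E)$, and

$$x_3=\sum_{p\ \mathrm{odd}}A_p(E)\cos p\varphi .$$

On these orbits $\Phi$ acts as $\varphi\mapsto\varphi+\pi(\gamma-1)$. The resonance lies at $\gamma(E_r)=1$. Put $A=A_1(E_r)>0$ and $E_*=4E_r/(\pi A)\ge E_r$. We assume

$$E_r>0,\quad E_*<\nu,\qquad\text{and}\qquad\gamma'<0,\quad\tfrac13<\gamma<2\quad\text{on }[0,E_*]. \tag{16}$$

**Lemma 4.** *Under condition (16), and for all sufficiently small $f>0$, the stable orbit at the center of the resonance and the continuation of $\mathbf b$ form an extremal pair.*

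*Proof.* Choose $v=(\beta\nu,\beta g,-2)$ with $\beta=A/(2E_r)$. At $f=0$,

$$I_v-I_v(\mathbf b)=\pi\beta E-Y,\qquad Y=\int_0^\pi x_3(t)\cos t\,dt .$$

Since $E$ is conserved, it suffices to construct $G$ near each energy level, and to join the pieces by a partition of unity in $E$.

For $E>E_*$ take $G=0$. Then $\Lambda>0$, because $|Y|\le2=\pi\beta E_*$.

For $0<E\le E_*$ and $E\ne E_r$, no odd multiple of $\gamma$ equals 1. The averages

$$\frac1n\sum_{i=0}^{n-1}Y\circ\Phi^i=\frac1n\int_0^{n\pi}x_3\cos t\,dt$$

therefore tend to zero uniformly on the level. They differ from $Y$ by coboundaries, so we can achieve $\Lambda>0$ near that level.

Near $E=0$ we use that $Y$ is odd under $P$. Its linear part is removed by a $G$ which is linear in $x_2,x_3$, since $1<\gamma(0)<2$. This leaves $\Lambda=\pi\beta E+O(d^3)$.

Near $E_r$ put $\delta=E-E_r$. Because $\gamma'\neq0$, every smooth function which has zero mean in $\varphi$ and vanishes at $\delta=0$ is a coboundary up to $O(\delta^3)$. To see this, insert $G=G_0(\varphi)+\delta\,G_1(\varphi)$ and solve successively for $G_0'$ and $G_1'$. Now $Y$ has zero mean, and equals $\pi\beta E_r\cos\varphi$ at $\delta=0$. We can thus achieve

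$$\Lambda=\pi\beta E(1-\cos\varphi)+\delta^2\cos\varphi+O(\delta^3).$$

Altogether Eq. (11) holds at $f=0$, with $\mathbf a$ the point $\delta=\varphi=0$.

For small $f$ one has $\dot E=-\frac f2\dot x_3\cos t$. Near the resonance, $\Phi$ therefore changes the coordinates by

$$\Delta E=\frac{\pi fA}4\sin\varphi+O(f|\delta|+f^2),\qquad\Delta\varphi=\pi\gamma'\delta+O(\delta^2+f). \tag{17}$$

The implicit function theorem, applied to $(\Delta E/f,\Delta\varphi)$, gives a fixed point $\mathbf a$ within $O(f)$ of $\delta=\varphi=0$. There $\det(d\Phi-1)=-\pi^2fA\gamma'/4+O(f^2)$ is small and positive. So $\mathbf a$ is elliptic, with rotation angle of order $\sqrt f$. This is the floton orbit.

The point $\mathbf b$ continues as an elliptic fixed point, with rotation angle tending to $\pi[\sqrt{\nu(\nu+g)}-1]$. Both angles are nonconstant, and the responses differ by $A/2+O(f)$.

It remains to restore Eq. (11). A change of $\beta$ by $O(f)$ gives $\Lambda(\mathbf b)=0$. The gradients of $\Lambda$ at both fixed points are then $O(f)$. Add to $G$ the function $\xi_1E+\xi_2\varphi$, with the second term cut off outside a fixed neighborhood of $\mathbf a$. By Eq. (17), the gradient at $\mathbf a$ can be canceled with $\xi_1=O(1)$ and $\xi_2=O(f)$. Since $E\circ\Phi-E=O(f)$, this changes $\Lambda$ only by $O(f)$ in $C^2$. A local correction of size $O(f)$ cancels the gradient at $\mathbf b$. The quadratic lower bound therefore survives. ∎

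Condition (16) is easily checked, because $x_3$ obeys the Duffing equation

$$\ddot x_3=-[\nu(\nu+g)-2gE]\,x_3-\tfrac12g^2x_3^3 .$$

With $\Gamma=g/\nu$ and $\ell=[(1+\Gamma)^2-4\Gamma E/\nu]^{1/2}$, its solution is $x_3=z_0\,\mathrm{cn}(\nu\sqrt\ell\,t\,|\,\mu)$, where

$$\mu=\frac{\Gamma^2-(\ell-1)^2}{4\ell},\qquad z_0=\frac{2\sqrt{\ell\mu}}\Gamma,\qquad\gamma=\frac{\pi\nu\sqrt\ell}{2K(\mu)} .$$

Thus $\gamma'<0$ near $E=0$, and for all librations if $\Gamma\ge1$. As $E_r\to0$ one has $E_*=O(\sqrt{E_r})$. Condition (16) therefore holds for every repulsive interaction, if the driving frequency lies slightly below the plasma frequency of the junction.

It also holds for the values $\Gamma=1.9$ and $1/\nu=1.62$ of Ref. [1]. The bounds $1+\mu/4\le2K/\pi\le(1-\mu)^{-1/2}$ place the resonance in $2.70<\ell<2.76$. Hence $0.10<E_r/\nu<0.15$, $\mu<0.067$, and $z_0>0.37$. The inequality $\mathrm{cn}\,u\ge\cos u$ on $[0,K]$ gives $A>0.97z_0>0.35$, so that $E_*<0.55\nu$. Finally, $0.6<\gamma<1.06$ for $E\le0.7\nu$.

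At the instants when the floton's population imbalance vanishes, $|\mathbf a-\mathbf b|^2/4$ tends to $E_r/\nu$ as $f\to0$. For generic parameters near these values and weak driving, the coherence of the floton ground state thus falls below $0.9$ for infinitely many $N$, while it approaches 1 along other sequences of $N$.

### B. Weak interaction

For $g=0$ the map $\Phi$ is a rotation through an angle $\vartheta$ about an axis $\mathbf a$, and we take $\mathbf b=-\mathbf a$. With $v=(0,\pm1,0)$, the function $I_v$ is a quadratic form in $\mathbf x$. If $e^{2i\vartheta}\ne1$, its first and second harmonics about the axis are coboundaries. What remains is

$$\Lambda=\pm\frac\pi8\big(1-3\overline{a_3^2}\big)\big[1-(\mathbf a\cdot\mathbf x)^2\big],$$

where the bar denotes the time average. The responses of the two orbits are $\pm\chi$, and $|\partial_f\vartheta|=\pi|\chi|$. The pair is therefore extremal whenever $e^{2i\vartheta}\ne1$, $\chi\neq0$, and $\overline{a_3^2}\ne\frac13$.

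On resonance, $\nu=1$, first-order perturbation theory gives $\vartheta=\pi f/2+O(f^2)$ and $a_3(t)=\cos t+O(f)$. All three conditions thus hold for small $f>0$, and Theorem 3 applies for all small $g$, independent of $N$. The lower end of the interval (12) now is $|\mathbf a+\mathbf b|^2/4=O(g^2)$. For infinitely many $N$, the condensate is almost maximally fragmented.

## VI. Conclusions

For the sinusoidally driven bosonic Josephson junction we have proved the following. *(i)* For almost all tunneling and interaction strengths, the non-crossing rule holds for every particle number and every amplitude. *(ii)* A condensate on a nondegenerate orbit with nonzero response cannot be followed continuously over an amplitude interval longer than $C/N$ without a finite loss of coherence. *(iii)* In open regimes of resonant driving, and for a dense $G_\delta$ set of parameters, the resonant ground state becomes a superposition of two macroscopically different condensates for infinitely many $N$, so that its order parameter does not converge.

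These results also indicate how the conclusion of Ref. [1] should be read. Statement *(iii)* is generic in the sense of Baire. The anticrossings constructed here are extremely narrow, and we do not claim that the set has positive measure, so there is no conflict with the high coherence computed in Ref. [4]. The statement concerns the resonant ground state itself rather than the maximum of $\eta$ over all Floquet states, since another state may stay coherent while this one hybridizes. Finally, the mean field condition (11) has been verified only for weak driving or weak interaction, whereas *(i)* and *(ii)* carry no such restriction.
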